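\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vep}{\varepsilon}
\newcommand{\uq}{U_q(\widehat{\mathfrak{sl}}_2)}
\newcommand{\ket}[1]{|#1\rangle}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\title{Level-$0$ decomposition of level-$1$ $\uq$-modules\\
by composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jimbo, Kedem, Konno, Miwa and Petersen showed that, for transcendental
$q$, the level-$1$ modules of $\uq$ split under a level-$0$ action into
irreducible modules generated by vectors attached to Macdonald
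polynomials. We give a short proof, valid for all $0<|q|<1$. Passing to
a lower composition factor deletes roots from the Drinfeld polynomial,
whereas the homogeneous degree is fixed by a sum of positive
contributions from these roots. So lower composition factors cannot
occur.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note is about the following theorem of Jimbo, Kedem, Konno, Miwa
and Petersen~\cite{JKKMP}. The level-$1$ integrable modules
$V(\Lambda_0)$, $V(\Lambda_1)$ of $\uq$ carry a second action, of level
$0$, constructed in~\cite{USC}. Expanding a product of $N$ vertex
operators in Macdonald polynomials gives vectors $\omega_{\lambda,N}$,
one for each partition $\lambda$ with at most $N$ parts. The theorem
says that $\omega_{\lambda,N}$ generates an irreducible module,
isomorphic to an explicit tensor product $W_{\lambda,N}$ of evaluation
modules, and that
\[
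V(\Lambda_i)\simeq
\bigoplus_{N\equiv i\ (\mathrm{mod}\ 2),\ l(\lambda)\le N}W_{\lambda,N}.
\]

The subject began with the Yangian symmetry of the Haldane--Shastry
chain~\cite{HHTBP,BGHP} and the spinon description of its conformal
limit~\cite{BPS,BLS}. The proof in~\cite{JKKMP} builds on~\cite{BPS}. It
finds the highest weight of $\omega_{\lambda,N}$ from $L$-operators and
the full family of Macdonald operators, proves that the sum of the
submodules is direct, and then quotes a fermionic character formula.
Directness is the delicate point. It is obtained from an auxiliary
operator commuting with the action. One has to check that this operator
respects the fusion relation between $N$ and $N-2$ spinons, a
calculation for which the reader is referred to an analogous one
in~\cite{USC}, and one takes $q$ transcendental to separate its
eigenvalues. Later Takemura~\cite{Tak} obtained a decomposition for
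$\widehat{\mathfrak{sl}}_n$, with the action defined in~\cite{STU}. His
tools are semi-infinite $q$-wedges, non-symmetric Macdonald polynomials,
modules attached to skew diagrams and the character formula
of~\cite{KKN}.

Our observation is that the grading can do the work of the auxiliary
operator. Encode the roots of the Drinfeld polynomial of $W_{\lambda,N}$
by a finite set $S$ of non-negative integers, and write $W(S)$ for the
module. The submodule generated by $\omega_{\lambda,N}$ has $W(S)$ as a
composition factor, and all its factors have the form $W(J)$ with
$J\subseteq S$. On the other hand, the Jordan--H\"older theorem allows us
to count dimensions before knowing that any sum is direct. The count
shows that each homogeneous component is multiplicity free, and that
$\sum_{k\in J}(2k+1)$ takes the same value on all its factors $W(J)$.
This excludes $J\subsetneq S$, and the theorem follows.

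The auxiliary operator and its fusion calculation thus disappear, and
with them the hypothesis that $q$ is transcendental. We also have no need
to compute highest weights, so no $L$-operators or Drinfeld generators
appear. Of the Macdonald operators only the first is used.

We take for granted the definition of the action~\cite{USC},
bosonization~\cite{JM}, the Chari--Pressley rules for tensor products of
evaluation modules~\cite{CP}, and the basic properties of Macdonald
polynomials~\cite{Mac}. No result first proved in~\cite{JKKMP} is
assumed. We do keep from~\cite{BPS,JKKMP} the vectors
$\omega_{\lambda,N}$, their bosonic form and the idea of comparing
dimensions. The degree is already written as a sum over the roots
in~\cite[(7.2)]{BPS}. The auxiliary lemmas are known, and we give short
proofs of them. What is new, as far as we know, is the argument
described in the last two paragraphs.

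Section~\ref{sec:action} recalls the level-$0$ action.
Section~\ref{sec:hwv} introduces the vectors $\omega_{\lambda,N}$ and the
sets $S$. The theorem is proved in Section~\ref{sec:decomp}. Two short
appendices deal with evaluation modules and Macdonald polynomials.

Everywhere $q$ is a complex number with $0<|q|<1$, and $t=q^2$, $p=q^4$.

\section{Level-$0$ action}\label{sec:action}

This section contains only definitions and quoted facts. The conventions
agree with~\cite{JM,USC,JKKMP}.

\subsection{Level-$1$ modules}

Let $U'$ be the subalgebra of $\uq$ generated by $e_i,f_i,t_i^{\pm1}$
($i=0,1$). Tensor products of level-$0$ modules are formed with the
coproduct
\[
e_i\mapsto e_i\otimes t_i+1\otimes e_i,\qquad
f_i\mapsto f_i\otimes1+t_i^{-1}\otimes f_i,\qquad
t_i\mapsto t_i\otimes t_i .
\]
Let $V=\C v_+\oplus\C v_-$, with $e_1v_-=v_+$, $f_1v_+=v_-$,
$e_1v_+=f_1v_-=0$ and $t_1v_\pm=q^{\pm1}v_\pm$.

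In terms of bosons with $[b_m,b_n]=m\delta_{m+n,0}$ one has~\cite{JM}
\[
\cH=V(\Lambda_0)\oplus V(\Lambda_1)
=\bigoplus_{s\in\Z}\C[b_{-1},b_{-2},\ldots]\otimes e^{s\alpha/2},
\qquad \ket0=1\otimes e^0,
\]
where $V(\Lambda_i)$ is the part with $s\equiv i\pmod 2$. We label the
homogeneous components by
\begin{equation}\label{eq:Hn}
\cH[n]=\mathrm{span}\bigl\{b_{-\nu_1}b_{-\nu_2}\cdots\otimes e^{s\alpha/2}
\bigm| s\in\Z,\ \nu\text{ a partition},\ s^2+4|\nu|=n\bigr\}.
\end{equation}
Thus $\cH[4m+i]$ is the component of $V(\Lambda_i)$ of degree $m$.

Let $\tilde\Phi^*_\pm(x)$ be the type-I vertex operator of~\cite{JM}. We
need an explicit formula only for the $+$ component. On the summand
indexed by $s$ it is
\begin{equation}\label{eq:boson}
\tilde\Phi^*_+(x)=c_s\,x^{\lceil s/2\rceil}
\exp\Bigl(\sum_{n\ge1}\frac{q^{2n}b_{-n}}{n}x^n\Bigr)
\exp\Bigl(-\sum_{n\ge1}\frac{b_n\,x^{-n}}{n(1+q^{2n})}\Bigr)
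\otimes e^{\alpha/2},
\end{equation}
with a constant $c_s\ne0$. For $z=(z_1,\ldots,z_N)$ and
$\vep\in\{+,-\}^N$ put
\begin{equation}\label{eq:F}
F_\vep(z)=\frac{\prod_jz_j^{\lfloor (N-j)/2\rfloor}}{\prod_{j<k}\eta(z_k/z_j)}\,
\tilde\Phi^*_{\vep_1}(z_1)\cdots\tilde\Phi^*_{\vep_N}(z_N)\ket0,
\qquad
\eta(x)=\prod_{n\ge0}\frac{1-q^{4n+6}x}{1-q^{4n+4}x}.
\end{equation}
These are power series in $z$, and their coefficients, for all $N\ge0$
and all $\vep$, span $\cH$~\cite{USC}.

\subsection{Affine Hecke algebra}

Let $K_{i,j}$ exchange $z_i$ and $z_j$, let $T_j$ replace $z_j$ by
$pz_j$, and let $(Zf)(z)=f(pz_N,z_1,\ldots,z_{N-1})$. For $i<j$ put
\[
G_{i,j}^{\pm1}=\frac{q^{-1}z_i-qz_j}{z_i-z_j}(K_{i,j}-1)+q^{\pm1},
\qquad R_{i,j}=K_{i,j}G_{i,j}.
\]
Cherednik's operators are
\begin{align}
X_j&=q^{1-N}R_{j,j+1}^{-1}\cdots R_{j,N}^{-1}\,T_j\,R_{1,j}\cdots R_{j-1,j}
\label{eq:X1}\\
&=q^{1-N}G_{j,j+1}^{-1}\cdots G_{N-1,N}^{-1}\,Z\,G_{1,2}\cdots G_{j-1,j}.
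\label{eq:X2}
\end{align}
(In the notation of~\cite{USC,JKKMP}, $X_j=q^{1-N}Y_j$.) They act
invertibly on the space $\cP_{N,r}$ of homogeneous polynomials of degree
$r$ in $z$. Together with the $G_{j,j+1}$ they represent the affine Hecke
algebra~\cite{BGHP,USC}. In particular the $X_j$ commute, and symmetric
polynomials in them commute with every $G_{j,j+1}$.

\subsection{The action}

Let $\hat X_j$ be the transpose of $X_j$, acting on $\cP_{N,r}^*$. Make
$\cP_{N,r}^*\otimes V^{\otimes N}$ a $U'$-module by letting $e_1,f_1,t_1$
act on $V^{\otimes N}$ and putting $t_0=t_1^{-1}$,
\begin{equation}\label{eq:action}
\begin{aligned}
e_0&=\sum_{j=1}^N\hat X_j^{-1}\otimes
\bigl(1^{\otimes(j-1)}\otimes f_1\otimes(t_1^{-1})^{\otimes(N-j)}\bigr),\\
f_0&=\sum_{j=1}^N\hat X_j\otimes
\bigl(t_1^{\otimes(j-1)}\otimes e_1\otimes1^{\otimes(N-j)}\bigr).
\end{aligned}
\end{equation}
These are the formulas for a product
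$W_1(a_1)\otimes\cdots\otimes W_1(a_N)$ of evaluation modules
(Appendix~\ref{app:eval}), with $\hat X_j^{-1}$ in place of $a_j$. Define
\[
\rho:\cP_{N,r}^*\otimes V^{\otimes N}\longrightarrow\cH,\qquad
\phi\otimes v_{\vep_1}\otimes\cdots\otimes v_{\vep_N}\longmapsto\phi(F_\vep),
\]
where $\phi$ is applied to the part of $F_\vep(z)$ of degree $r$.

The \emph{level-$0$ action} constructed in~\cite{USC} is the action of
$U'$ on $\cH$ for which all the maps $\rho$ are $U'$-linear. From now on
$\cH$ is a $U'$-module in this sense only. The images of the maps $\rho$
span $\cH$, and each lies in a single $\cH[n]$ because the vertex
operators are homogeneous. Hence every $\cH[n]$ is a finite-dimensional
submodule.

\section{Highest weight vectors}\label{sec:hwv}

By a \emph{pair} $(\lambda,N)$ we mean an integer $N\ge0$ together with
integers $\lambda_1\ge\cdots\ge\lambda_N\ge0$. Let
$P_\lambda=P_\lambda(z;p,t)$ be the Macdonald polynomial in $N$ variables
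(Appendix~\ref{app:Mac}), and put
\[
\gamma=\prod_{j<k}(z_j-tz_k).
\]

\subsection{Vectors $\omega_{\lambda,N}$}

The following expansion defines the vectors of~\cite{JKKMP}. That they
are highest weight vectors will come out at the end.

\begin{prop}\label{prop:omega}
There is a unique expansion
\begin{equation}\label{eq:omega}
F_{+\cdots+}(z)=\sum_\lambda\gamma P_\lambda\,\omega_{\lambda,N},
\end{equation}
and $\omega_{\lambda,N}$ is a non-zero vector of $\cH[N^2+4|\lambda|]$.
\end{prop}

\begin{proof}
Insert~\eqref{eq:boson} in~\eqref{eq:F}. The $j$-th operator acts on the
summand $s=N-j$, so the powers of $z_j$ combine to $z_j^{N-j}$. Normal
ordering contributes, for each $j<k$, the factor
\[
\exp\Bigl(-\sum_{n\ge1}\frac{q^{2n}x^n}{n(1+q^{2n})}\Bigr)=(1-tx)\,\eta(x),
\qquad x=z_k/z_j .
\]
Write the first exponential in~\eqref{eq:boson} as $\sum_{n\ge0}h_nx^n$.
With $m_\lambda$ the monomial symmetric polynomials and $c\ne0$ a
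constant, we get
\[
F_{+\cdots+}(z)=c\,\gamma\sum_\lambda m_\lambda(z)\,
h_{\lambda_1}\cdots h_{\lambda_N}\otimes e^{N\alpha/2}.
\]
Since $h_1,h_2,\ldots$ freely generate $\C[b_{-1},b_{-2},\ldots]$, the
vectors $h_{\lambda_1}\cdots h_{\lambda_N}\otimes e^{N\alpha/2}
\in\cH[N^2+4|\lambda|]$ are linearly independent. Now change basis, in
each degree, from the $m_\lambda$ to the $P_\lambda$.
\end{proof}

\subsection{Eigenvalues}

To a pair $(\lambda,N)$ attach the set
\[
S(\lambda,N)=\{k_1>\cdots>k_N\}\subset\Z_{\ge0},
\qquad k_j=2\lambda_j+N-j .
\]
It determines the pair. For a finite set $J\subset\Z_{\ge0}$ put
$\|J\|=\sum_{k\in J}(2k+1)$. Then
\begin{equation}\label{eq:norm}
\|S(\lambda,N)\|=N^2+4|\lambda| .
\end{equation}

The next statement is standard in the theory of Cherednik operators
(cf.~\cite{BGHP,JKKMP}). We deduce it from the first Macdonald operator
and the usual triangularity argument.

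\begin{prop}\label{prop:eigen}
For every symmetric polynomial $\sigma$ in $N$ variables,
\[
\sigma(X_1,\ldots,X_N)\,\gamma P_\lambda
=\sigma(t^{k_1},\ldots,t^{k_N})\,\gamma P_\lambda .
\]
\end{prop}

\begin{proof}
Both sides are continuous in $q$ (Appendix~\ref{app:Mac}), so it suffices
to treat transcendental $q$. Then the eigenvalues $\sum_jt^{k_j}$ of the
Macdonald operator $D$ on the $P_\lambda$ are distinct. By
Lemma~\ref{lem:D}, $\gamma^{-1}\sigma(X)\gamma$ acts on symmetric
polynomials and commutes with $D$. So $\gamma P_\lambda$ is an
eigenvector of $\sigma(X)$.

We read off the eigenvalue from the coefficient of $z^\mu$, where
$\mu_j=\lambda_j+N-j$. Let $C$ be the set of $\nu\in\R^N$ with
$\sum\nu_j=|\mu|$ all of whose permutations are lexicographically
$\le\mu$. It is convex and permutation invariant. Let $\cQ$ be the
finite-dimensional space of polynomials with exponents in $C$. After any
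permutation of the variables, the leading monomial of $\gamma P_\lambda$
is $z^\mu$. Hence $\gamma P_\lambda\in\cQ$. Now
\[
R_{i,j}=q+(q-q^{-1})\frac{z_j}{z_i-z_j}(1-K_{i,j})\qquad(i<j).
\]
The second term sends $z^\nu$ to a combination of monomials with
exponents on the segment between $\nu$ and $(i\,j)\nu$, the
lexicographically larger end being omitted. For $\nu\in C$ these
exponents lie in $C\setminus\{\mu\}$. Thus $R_{i,j}$ preserves $\cQ$ and
multiplies the coefficient of $z^\mu$ by $q$, and its inverse does the
same with $q^{-1}$. By~\eqref{eq:X1}, $X_j$ preserves $\cQ$ and
multiplies this coefficient by
$q^{1-N}q^{-(N-j)}p^{\mu_j}q^{j-1}=t^{k_j}$.
\end{proof}

\section{Decomposition}\label{sec:decomp}

We now study the submodules
$W'_{\lambda,N}=U'\omega_{\lambda,N}\subset\cH$ through their composition
factors.

\subsection{Irreducible modules}

For an interval $[k,l]$ of integers put $W[k,l]=W_{l-k+1}(q^{-k-l})$. For
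a finite set $J\subset\Z$, let $W(J)$ be the tensor product of the
modules $W[k,l]$ over the maximal intervals $[k,l]\subseteq J$, taken in
decreasing order. In particular $W(\emptyset)=\C$ and
$W(\{k\})=W_1(t^{-k})$. By Proposition~\ref{prop:CP}(i), the $W(J)$ are
irreducible and pairwise non-isomorphic.

Put $W_{\lambda,N}=W(S(\lambda,N))$. Let $\kappa_1>\cdots>\kappa_m\ge0$
be the distinct values among $\lambda_1,\ldots,\lambda_N$, and let
$n_1,\ldots,n_m$ be their multiplicities. Since
$k_j-k_{j+1}=1+2(\lambda_j-\lambda_{j+1})$, the maximal intervals of
$S(\lambda,N)$ correspond to the blocks of equal parts. Therefore
\begin{equation}\label{eq:W}
W_{\lambda,N}=W_{n_1}(a_1)\otimes\cdots\otimes W_{n_m}(a_m),\qquad
a_j=q^{-4\kappa_j-2N+2(n_1+\cdots+n_{j-1})+n_j+1}.
\end{equation}
This is the module $W_{\lambda,N}$ of~\cite{JKKMP}, with Drinfeld
polynomial $\prod_j(1-q^{1-2k_j}u)$.

The following lemma can also be read off from $q$-characters~\cite{FR}.

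\begin{lem}\label{lem:subset}
Let $S\subset\Z$ be finite. Every composition factor of
$\bigotimes_{k\in S}W(\{k\})$, taken in any order, has the form $W(J)$
with $J\subseteq S$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:CP}, exchanging two neighbours in the product
does not change the composition factors. So take the decreasing order,
and let $k=\min S$. By induction on $|S|$ it is enough to consider
$W(J)\otimes W(\{k\})$ with $J\subseteq S\setminus\{k\}$. If
$k+1\notin J$, this is $W(J\cup\{k\})$. Otherwise apply
Proposition~\ref{prop:CP}(ii) to the last interval $[k+1,l]$ of $J$. The
factors are then $W(J\cup\{k\})$ and $W(J\setminus\{k+1\})$.
\end{proof}

\subsection{Submodules}

\begin{prop}\label{prop:factors}
Let $S=S(\lambda,N)$. Every composition factor of $W'_{\lambda,N}$ has
the form $W(J)$ with $J\subseteq S$, and $W(S)$ is one of them.
\end{prop}

\begin{proof}
Let $r=\deg\gamma P_\lambda$, and split $\cP_{N,r}$ into joint
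generalized eigenspaces of $X_1,\ldots,X_N$. Let $E$ be the sum of those
whose eigenvalue is a permutation of $(t^{k_1},\ldots,t^{k_N})$, and $E'$
the sum of the others. As $t$ is not a root of unity,
Proposition~\ref{prop:eigen} gives $\gamma P_\lambda\in E$, and
$\gamma P_\nu\in E'$ for all $\nu\ne\lambda$ with $|\nu|=|\lambda|$.
Identify $E^*$ with the annihilator of $E'$, and choose $\phi\in E^*$
with $\phi(\gamma P_\lambda)=1$. By~\eqref{eq:omega},
\[
\omega_{\lambda,N}=\rho(\phi\otimes v_+^{\otimes N}).
\]
Hence $W'_{\lambda,N}$ is a subquotient of the $U'$-module
$E^*\otimes V^{\otimes N}$.

Take a complete flag in $E^*$ stable under the commuting operators
$\hat X_j$. By~\eqref{eq:action} it induces a filtration of
$E^*\otimes V^{\otimes N}$ by submodules, and each successive quotient is
$\bigotimes_{k\in S}W_1(t^{-k})$ in some order. The first assertion now
follows from Lemma~\ref{lem:subset}.

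Finally, $\omega_{\lambda,N}$ is a non-zero eigenvector of $t_1$ with
eigenvalue $q^N$. This eigenvalue does not occur in $W(J)$ when $|J|<N$.
So $W(S)$ is a composition factor.
\end{proof}

\subsection{Characters}

The count we need is the fermionic character formula
of~\cite{KMM,Mel,BPS}. It amounts to the classical dissection of a
partition by a Durfee rectangle, which we recall.

\begin{lem}\label{lem:count}
For every $n$,
\[
\sum_{(\lambda,N):\ N^2+4|\lambda|=n}\dim W_{\lambda,N}=\dim\cH[n].
\]
\end{lem}

\begin{proof}
By~\eqref{eq:W}, $\dim W_{\lambda,N}=\prod_j(n_j+1)$ is the number of
ways to split the multiset $\{\lambda_1,\ldots,\lambda_N\}$ into an
ordered pair of multisets. So the left side counts pairs of
non-increasing sequences $\lambda^+\in\Z_{\ge0}^a$,
$\lambda^-\in\Z_{\ge0}^b$, of any lengths $a,b\ge0$, such that
\[
n=(a-b)^2+4\bigl(ab+|\lambda^+|+|\lambda^-|\bigr).
\]
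Put $s=a-b$. Form a partition $\nu$ from a rectangle with $a$ rows and
$b$ columns by attaching $\lambda^+$ on the right and the transpose of
$\lambda^-$ below. Then $n=s^2+4|\nu|$.

A given $(s,\nu)$ arises from a given $a\ge0$ if and only if
$\nu_a\ge a-s\ge\nu_{a+1}$, where $\nu_0=\infty$, and then $b$ and
$\lambda^\pm$ are determined. Exactly one $a$ satisfies this condition,
namely the last one at which the strictly decreasing sequence
$\nu_a-a+s$ is non-negative. We thus have a bijection with the
basis in~\eqref{eq:Hn}.
\end{proof}

We can now prove the theorem.

\begin{thm}\label{thm:main}
Let $0<|q|<1$. For every pair $(\lambda,N)$ we have
$W'_{\lambda,N}\simeq W_{\lambda,N}$, and $\omega_{\lambda,N}$ is the
highest weight vector of this irreducible module. Moreover
\[
V(\Lambda_i)=
\bigoplus_{N\equiv i\ (\mathrm{mod}\ 2),\ l(\lambda)\le N}W'_{\lambda,N}
\qquad(i=0,1).
\]
\end{thm}

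\begin{proof}
Fix $n$, and let $(\lambda,N)$ run over the pairs with
$N^2+4|\lambda|=n$. By Propositions~\ref{prop:omega}
and~\ref{prop:factors}, each $W_{\lambda,N}$ is a composition factor of
$\cH[n]$. These modules are pairwise non-isomorphic, and by
Lemma~\ref{lem:count} their dimensions add up to $\dim\cH[n]$. So they
are all the composition factors of $\cH[n]$, and each occurs once. In
particular, by~\eqref{eq:norm}, $W(J)$ can occur in $\cH[n]$ only if
$\|J\|=n$.

A proper subset $J$ of $S(\lambda,N)$ has $\|J\|<n$. Hence
Proposition~\ref{prop:factors} leaves $W_{\lambda,N}$ as the only
composition factor of $W'_{\lambda,N}\subseteq\cH[n]$, and it occurs
once. That is, $W'_{\lambda,N}\simeq W_{\lambda,N}$. The vector
$\omega_{\lambda,N}$ spans the top weight space, on which $t_1=q^N$.

A sum of pairwise non-isomorphic irreducible submodules is direct, and by
Lemma~\ref{lem:count} the $W'_{\lambda,N}$ fill $\cH[n]$. Summing over
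$n\equiv i\pmod 4$ gives the decomposition of $V(\Lambda_i)$.
\end{proof}

\medskip\noindent{\sl Example.}\quad
The first component containing two values of $N$ is $\cH[9]$, of
dimension $6$. Its factors are the doublet $W(\{4\})$ and the quadruplet
$W(\{2,1,0\})$. The weights alone would allow the vector
$\omega_{(0,0,0),3}$ to generate both. But the doublets occurring in
$W(\{2\})\otimes W(\{1\})\otimes W(\{0\})$ are $W(\{2\})$ and $W(\{0\})$,
and these belong to $\cH[5]$ and $\cH[1]$.

\appendix

\section{Evaluation modules}\label{app:eval}

For $a\ne0$, let $W_n(a)$ be the irreducible $U_q(\mathfrak{sl}_2)$-module
of dimension $n+1$ and highest $t_1$-eigenvalue $q^n$, extended to $U'$
by $e_0=af_1$, $f_0=a^{-1}e_1$, $t_0=t_1^{-1}$. Finite-dimensional
irreducible $U'$-modules of type $1$ are classified by their Drinfeld
polynomials~\cite{CP}. We normalize these so that $W_n(a)$ has the
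polynomial $\prod_{j=0}^{n-1}(1-q^{n-2j}au)$. Then
$W[k,l]=W_{l-k+1}(q^{-k-l})$ has the polynomial
$\prod_{j=k}^l(1-q^{1-2j}u)$. The empty interval gives the trivial
module.

We use two special cases of~\cite[Theorem~4.8 and Proposition~4.9]{CP}.
They hold whenever $q$ is not a root of unity.

\begin{prop}[\cite{CP}]\label{prop:CP}
{\rm(i)} Take finitely many intervals of integers, no two of which meet
or adjoin, and let $J$ be their union. The tensor product of the
corresponding modules $W[k,l]$, in any order, is irreducible with
Drinfeld polynomial $\prod_{j\in J}(1-q^{1-2j}u)$.

{\rm(ii)} For $k<l$, the tensor product of $W[k+1,l]$ and $W[k,k]$, in
either order, has exactly two composition factors, $W[k,l]$ and
$W[k+2,l]$.
\end{prop}

\section{Macdonald polynomials}\label{app:Mac}

\subsection{Basic properties}

Let $\Sym_N$ be the ring of symmetric polynomials in $z_1,\ldots,z_N$,
and put
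\[
D=\sum_{i=1}^N\Bigl(\prod_{k\ne i}A_{i,k}\Bigr)T_i,
\qquad A_{i,k}=\frac{tz_i-z_k}{z_i-z_k}.
\]
We quote the following from~\cite[Chapter~VI, \S\S3, 4, 7]{Mac}. The
polynomial $P_\lambda$ is $m_\lambda$ plus a combination of the $m_\nu$
with $\nu<\lambda$ in dominance order, and
\[
DP_\lambda=\Bigl(\sum_{j=1}^Np^{\lambda_j}t^{N-j}\Bigr)P_\lambda .
\]
By the tableau formula, its coefficients are rational functions of $p,t$
whose denominators are products of factors $1-p^at^b$ with $a,b\ge0$ and
$a+b>0$. So $P_\lambda(z;q^4,q^2)$ is defined and continuous on
$0<|q|<1$, and these polynomials form a basis of $\Sym_N$ for each such
$q$.

\subsection{The first Macdonald operator}

The partial fraction expansion below is the one familiar from
Hall--Littlewood polynomials~\cite[Chapter~III, \S2]{Mac}.

\begin{lem}\label{lem:D}
For every symmetric polynomial $\sigma$, the operator
$\gamma^{-1}\sigma(X_1,\ldots,X_N)\gamma$ preserves $\Sym_N$. On $\Sym_N$
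we have $\gamma^{-1}(X_1+\cdots+X_N)\gamma=D$.
\end{lem}

\begin{proof}
Since $\gamma/(z_j-tz_{j+1})$ is invariant under $K_{j,j+1}$, we have
\[
\tau_j:=-q\,\gamma^{-1}G_{j,j+1}^{-1}\gamma=t+A_{j,j+1}(K_{j,j+1}-1).
\]
So a rational function is symmetric exactly when every $\tau_j$
multiplies it by $t$. Let $f\in\Sym_N$. As $\sigma(X)$ commutes with the
$G_{j,j+1}$, the function $\gamma^{-1}\sigma(X)\gamma f$ is symmetric.
Its only possible poles are at $z_j=tz_k$ with $j<k$. By symmetry, such a
pole would force one at $z_k=tz_j$, which is not in this list because
$t^2\ne1$. Hence the function is a polynomial.

Next, $p=t^2$ gives $Z\gamma=(-t)^{N-1}\gamma$. Also $Zf=T_Nf$ and
$G_{j,j+1}\gamma f=-q^{-1}\gamma f$. Therefore~\eqref{eq:X2} becomes
\[
\gamma^{-1}X_j\gamma f=\tau_j\cdots\tau_{N-1}T_Nf .
\]
It remains to show that, for $g=T_Nf$,
\begin{equation}\label{eq:sum}
\sum_{j=1}^N\tau_j\cdots\tau_{N-1}\,g
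=\sum_{i=1}^N\Bigl(\prod_{k\ne i}A_{i,k}\Bigr)K_{i,N}\,g
\qquad(K_{N,N}=1).
\end{equation}
Writing $f$ in power sums shows that $g\in\Sym_N[z_N]$. Both sides
of~\eqref{eq:sum} are $\Sym_N$-linear in $g$, so we may replace $g$ by
the generating function $(1-uz_N)^{-1}$. Put
$\Pi_j=\prod_{k\ge j}(t-uz_k)/(1-uz_k)$. From
\[
\tau_j\frac1{1-uz_{j+1}}=\frac{t-uz_{j+1}}{1-uz_{j+1}}\cdot\frac1{1-uz_j}
\]
we get
\[
\tau_j\cdots\tau_{N-1}\,g=\frac{\Pi_{j+1}}{1-uz_j}
=\frac{\Pi_j-\Pi_{j+1}}{t-1}.
\]
So the left side of~\eqref{eq:sum} is $(\Pi_1-1)/(t-1)$, and the right
side is its partial fraction expansion in $u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGHP}
D.~Bernard, M.~Gaudin, F.~D.~M. Haldane and V.~Pasquier,
Yang--Baxter equation in long-range interacting systems,
J. Phys. A {\bf 26} (1993), 5219--5236.

\bibitem{BPS}
D.~Bernard, V.~Pasquier and D.~Serban,
Spinons in conformal field theory,
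Nucl. Phys. B {\bf 428} (1994), 612--628; hep-th/9404050.

\bibitem{BLS}
P.~Bouwknegt, A.~W.~W. Ludwig and K.~Schoutens,
Spinon bases, Yangian symmetry and fermionic representations of Virasoro
characters in conformal field theory,
Phys. Lett. B {\bf 338} (1994), 448--456.

\bibitem{CP}
V.~Chari and A.~Pressley,
Quantum affine algebras,
Commun. Math. Phys. {\bf 142} (1991), 261--283.

\bibitem{FR}
E.~Frenkel and N.~Reshetikhin,
The $q$-characters of representations of quantum affine algebras and
deformations of $\mathcal W$-algebras,
Contemp. Math. {\bf 248} (1999), 163--205.

\bibitem{HHTBP}
F.~D.~M. Haldane, Z.~N.~C. Ha, J.~C. Talstra, D.~Bernard and V.~Pasquier,
Yangian symmetry of integrable quantum chains with long-range
interactions and a new description of states in conformal field theory,
Phys. Rev. Lett. {\bf 69} (1992), 2021--2025.

\bibitem{USC}
M.~Jimbo, R.~Kedem, H.~Konno, T.~Miwa and J.-U.~H. Petersen,
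New level-$0$ action of $\uq$ on level-$1$ modules,
in the proceedings of \emph{Statistical Mechanics and Quantum Field
Theory} (University of Southern California, 1994); q-alg/9505009.

\bibitem{JKKMP}
M.~Jimbo, R.~Kedem, H.~Konno, T.~Miwa and J.-U.~H. Petersen,
Level-$0$ structure of level-$1$ $\uq$-modules and Macdonald polynomials,
J. Phys. A {\bf 28} (1995), 5589--5606; q-alg/9506016.

\bibitem{JM}
M.~Jimbo and T.~Miwa,
\emph{Algebraic Analysis of Solvable Lattice Models},
CBMS Regional Conference Series in Mathematics {\bf 85},
Amer. Math. Soc., 1995.

\bibitem{KMM}
R.~Kedem, B.~M. McCoy and E.~Melzer,
The sums of Rogers, Schur and Ramanujan and the Bose--Fermi
correspondence in $1+1$-dimensional quantum field theory,
hep-th/9304056.

\bibitem{KKN}
A.~N. Kirillov, A.~Kuniba and T.~Nakanishi,
Skew Young diagram method in spectral decomposition of integrable lattice
models,
Commun. Math. Phys. {\bf 185} (1997), 441--465.

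\bibitem{Mac}
I.~G. Macdonald,
\emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{Mel}
E.~Melzer,
The many faces of a character,
Lett. Math. Phys. {\bf 31} (1994), 233--246.

\bibitem{STU}
Y.~Saito, K.~Takemura and D.~Uglov,
Toroidal actions on level $1$ modules of $U_q(\widehat{\mathfrak{sl}}_n)$,
q-alg/9702024.

\bibitem{Tak}
K.~Takemura,
The decomposition of level-$1$ irreducible highest weight modules with
respect to the level-$0$ actions of the quantum affine algebra
$U'_q(\widehat{\mathfrak{sl}}_n)$,
q-alg/9706011.

\end{thebibliography}

\end{document}
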